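# Identifying the deviator with asymptotically optimal error, for any number of players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ players who follow prescribed strategies miss a target with probability less than $\varepsilon$. Alon, Gunby, He, Shmaya and Solan showed that if one player deviates, an observer can assign blame for a miss with error at most $2\sqrt{(n-1)\varepsilon}$. We reduce this to $\sqrt\varepsilon+1.66\,\varepsilon^{2/3}$. This bound does not depend on $n$, and its leading constant is optimal for every $n\ge2$. We also give an explicit rule with error below $\sqrt{2\varepsilon}$, extend it to coalitions with the optimal exponent, and find the optimal leading constant for randomized rules. The explicit rule answers questions of Alon et al. about random walks.

## 1. Introduction

### The problem

Let $I=\{1,\dots,n\}$, $n\ge2$, be a set of players with finite action sets. They act simultaneously in periods $1,2,\dots$ and observe all past actions. A *goal* consists of a behavior strategy profile $\sigma^*$ and a Borel set $D$ of infinite plays. Write $P$ for the law of the play under $\sigma^*$, and $B=D^c$ for the set of *bad* plays.

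A *blame function* is a Borel map $f:B\to I$. The goal is *$\delta$-testable* if some blame function satisfies
$$P_{\sigma_i,\sigma^*_{-i}}\big(B\cap\{f\ne i\}\big)\le\delta$$
for every player $i$ and every strategy $\sigma_i$.

For $0<\varepsilon\le1$, let $\Delta_n(\varepsilon)$ be the infimum of all $\delta$ such that every $n$-player goal with $P(B)<\varepsilon$ is $\delta$-testable. Define $\Delta_n^{\rm rand}(\varepsilon)$ in the same way for an observer who may randomize after seeing the play.

### Previous results

The main theorem of Alon, Gunby, He, Shmaya and Solan [1], together with their two-player example, gives
$$\sqrt\varepsilon\le\Delta_n(\varepsilon)\le2\sqrt{(n-1)\varepsilon},\qquad \Delta^{\rm rand}_n(\varepsilon)\le\sqrt{(n-1)\varepsilon}.$$
Their concluding remarks note that repeated halving of the set of suspects replaces $\sqrt{n-1}$ by $\lceil\log_2n\rceil$. Their proof uses the minimax theorem and treats a single deviator. They ask for explicit blame functions, in particular for random walks.

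The theorem has been used to construct equilibria [5]. Sequential tests for deviations in repeated games are studied in [3, 7]. To my knowledge, the bounds of [1] are the best previously known for general goals.

### New results

Put $c_0=(9/2)^{1/3}<1.66$.

**Theorem 1.** Every goal with $P(B)<\varepsilon$ is $\delta$-testable for
$$\delta=\min\Big\{\sqrt\varepsilon+c_0\,\varepsilon^{2/3},\ \sqrt{2(1-1/n)\,\varepsilon}\Big\}.$$
Consequently $\Delta_2(\varepsilon)=\sqrt\varepsilon$, and $\Delta_n(\varepsilon)=(1+O(\varepsilon^{1/6}))\sqrt\varepsilon$ uniformly in $n\ge2$.

The second bound in Theorem 1 is the case $k=\ell=1$ of the next result. Here up to $k$ players deviate jointly, and the observer names $\ell$ suspects. Write $\overline P_S(E)$ for the supremum of the probability of $E$ over all deviations by the coalition $S$; Section 2 gives the precise definition.

**Theorem 2.** Let $k,\ell\ge1$ and $r=k+\ell\le n$, and suppose $P(B)<\varepsilon$. There is a Borel map $L$, assigning a set of $\ell$ players to each bad play, with the following property. For every $S\subseteq I$ with $1\le|S|\le k$, writing $m=|S|+\ell$,
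$$\overline P_S\big(B\cap\{L\cap S=\emptyset\}\big)\le\binom{n-|S|}{\ell}\binom nm^{-\ell/m}\varepsilon^{\ell/r}\le\frac{(r!)^{\ell/r}}{\ell!}\,\varepsilon^{\ell/r}.\tag{1}$$
For coalitions of size $k$, no bound smaller than $\varepsilon^{\ell/r}$ holds for all goals.

**Theorem 3.** For all $n\ge2$ and $0<\varepsilon\le1$,
$$\sqrt{\frac{n-1}{2n}\,\varepsilon}-\varepsilon\ \le\ \Delta_n^{\rm rand}(\varepsilon)\ \le\ \min\Big\{\sqrt{\frac{n-1}{2n}\,\varepsilon}+c_0\,\varepsilon^{2/3},\ \frac{n-1}{n}\sqrt\varepsilon\Big\}.$$

The rules in Theorems 2 and 3 are explicit formulas in conditional failure probabilities. The first bound in Theorem 1 is an existence result. Its proof first narrows the suspects to a pair, then chooses within each pair using an exact two-player area law, and finally shows that each player's error budget can be divided among the pairs without loss.

Beyond standard measure theory, the three theorems use two published results: Newton's inequalities, and a coupling theorem of Wang and Wang [11]. Both are stated where they are used.

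## 2. Certificates

Within each period, reveal the actions one at a time in the order $1,\dots,n$. A *history* $h$ is now a finite sequence of individual moves. Exactly one player moves at $h$, and $\sigma^*$ prescribes a distribution $\pi(\cdot\mid h)$ for that move.

A *deviation by $S$* is a law $Q$ on plays obtained by changing $\pi(\cdot\mid h)$ arbitrarily at histories where a member of $S$ moves. This includes every deviation in the simultaneous model, including correlated ones. We set $\overline P_S(E)=\sup_QQ(E)$ and $\overline P_i=\overline P_{\{i\}}$. A set of histories is identified with the event that the play extends one of them.

Call a nonnegative function $V$ on histories *$S$-fair* if

- $V(ha)=V(h)$ for all actions $a$, whenever a member of $S$ moves at $h$;
- $\sum_a\pi(a\mid h)V(ha)=V(h)$ at all other histories.

Such a function is a martingale under every deviation $Q$ by $S$. Hence, for every prefix-free set $Y$ of histories,
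$$\sum_{z\in Y}Q(z)V(z)\le V(\varnothing),\tag{2}$$
where $\varnothing$ is the empty history. For finite $Y$ this follows from optional stopping at a bounded time. The general case follows by monotone convergence.

A *certificate of size $\varepsilon$* is a pair $(M,Z)$ such that:

- $M$ is a strictly positive function on histories, $M(\varnothing)=\varepsilon$, and $M(h)=\sum_a\pi(a\mid h)M(ha)$ for every $h$;
- $Z$ is a prefix-free set of histories, $M\ge1$ on $Z$, and every bad play has a prefix in $Z$.

By (2) with $S=\emptyset$, we have $P(Z)\le\varepsilon$. The following observation goes back to Ville [10].

**Lemma 4.** If $P(B)<\varepsilon$, there is a certificate of size $\varepsilon$.

*Proof.* By outer regularity, choose an open set $O\supseteq B$ with $P(O)<\varepsilon$. Let $P_h$ be the law of the play that starts with $h$ and continues according to $\pi$. This law is defined even when $P(h)=0$. Set
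$$M(h)=P_h(O)+\varepsilon-P(O).$$
Let $Z$ consist of the minimal histories all of whose infinite extensions lie in $O$. ∎

From now on we fix a certificate and define our rules on $Z$. A bad play inherits the decision made at its unique prefix in $Z$. Since $Z$ is countable, the resulting maps are Borel.

## 3. An explicit rule: proof of Theorem 2

For two players, one can write $M$ as a product of two martingales, each of which changes only on one player's moves. This splitting is known in algorithmic randomness; see Muchnik [9, §2]. We replace the product by an elementary symmetric polynomial whose variables may be negative.

Let $e_q$ be the elementary symmetric polynomial of degree $q$, with $e_0=1$. Newton's inequalities [8] state that for every $u\in\mathbb R^d$, the numbers $E_q=e_q(u)/\binom dq$ satisfy $E_q^2\ge E_{q-1}E_{q+1}$ for $1\le q<d$. In particular, $e_q(u)^2\ge e_{q-1}(u)e_{q+1}(u)$ for all $q\ge1$.

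For $w\in\mathbb R^n$ and $A\subseteq I$, let $w_{-A}$ be $w$ with the coordinates in $A$ deleted. Given $1\le r\le n$, put
$$F_A(w)=e_{r-|A|}(w_{-A})\quad(|A|\le r),\qquad \Gamma_r=\{w:F_A(w)>0\text{ for all }|A|\le r\}.$$
This is Gårding's cone [6]. We prove the properties of it that we need.

Write $A+i$ for $A\cup\{i\}$. Suppose $|A|\le r-2$ and $i,j\notin A$ are distinct. With $q=r-|A|$ and $u=w_{-(A+i+j)}$, we have
$$\begin{aligned}F_A&=e_q(u)+(w_i+w_j)e_{q-1}(u)+w_iw_je_{q-2}(u),\\ F_{A+i}&=e_{q-1}(u)+w_je_{q-2}(u),\qquad F_{A+i+j}=e_{q-2}(u).\end{aligned}$$
Therefore, for every real $w$,
$$F_{A+i}F_{A+j}-F_AF_{A+i+j}=e_{q-1}(u)^2-e_q(u)e_{q-2}(u)\ge0,\tag{3}$$
$$F_{A+i}-F_{A+j}=(w_j-w_i)F_{A+i+j}.\tag{4}$$

**Lemma 5.** Let $w\in\Gamma_r$.

(a) If $w'$ differs from $w$ in only one coordinate and $e_r(w')>0$, then $w'\in\Gamma_r$.

(b) For $1\le m\le r$, we have $w\in\Gamma_m$ and $\big(e_m(w)/\binom nm\big)^{1/m}\ge\big(e_r(w)/\binom nr\big)^{1/r}$.

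(c) Let $L$ index $\ell$ largest coordinates of $w$. If $S\cap L=\emptyset$ and $|S|+\ell=r$, then $e_\ell(w_{-S})\ge e_r(w)^{\ell/r}$.

*Proof.* (a) Let $j$ be the changed coordinate. If $j\in A$ or $|A|=r$, then $F_A$ is unchanged and so is positive at $w'$. For the remaining sets use induction on $|A|$. The case $A=\emptyset$ is the hypothesis. If $A=A'+i$, then (3) gives, at $w'$,
$$F_AF_{A'+j}\ge F_{A'}F_{A+j}>0.$$
Since $F_{A'+j}>0$, it follows that $F_A>0$.

(b) For $|A|\le r-1$, counting monomials gives
$$(n-r+1)\,e_{r-1-|A|}(w_{-A})=\sum_{i\notin A}F_{A+i}(w)>0.$$
Thus $\Gamma_r\subseteq\Gamma_{r-1}\subseteq\dots\subseteq\Gamma_1$. The sequence $e_q(w)/\binom nq$, $0\le q\le r$, is therefore positive. It starts at $1$ and is log-concave by Newton's inequalities. This gives the stated inequality.

(c) List $S\cup L$ as $i_1,\dots,i_r$ in nondecreasing order of the coordinates, with $S$ first. Put $y_q=F_{\{i_1,\dots,i_q\}}(w)>0$. For $1\le q<r$, take $A=\{i_1,\dots,i_{q-1}\}$. Then (4) and (3) give
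$$y_q^2\ge F_{A+i_q}F_{A+i_{q+1}}\ge y_{q-1}y_{q+1}.$$
Since $y_0=e_r(w)$ and $y_r=1$, log-concavity gives $e_\ell(w_{-S})=y_{r-\ell}\ge e_r(w)^{\ell/r}$. ∎

### The rule of degree $r$

Give every player the initial weight $w_i(\varnothing)=\big(\varepsilon/\binom nr\big)^{1/r}$. When player $j$ plays $a$ at history $h$, change only her weight:
$$w_j(ha)=w_j(h)+\frac{M(ha)-M(h)}{e_{r-1}(w_{-j}(h))}.\tag{5}$$
At $z\in Z$, let $L(z)$ consist of the $\ell$ players of largest weight, with ties broken by index.

Given $M$, an update takes $O(r)$ arithmetic operations: store $e_1(w),\dots,e_r(w)$ and use $e_q(w)=e_q(w_{-j})+w_je_{q-1}(w_{-j})$.

### The upper bound

The polynomial $e_r$ is affine in $w_j$, with slope $e_{r-1}(w_{-j})$. By induction and Lemma 5(a), every history satisfies
$$e_r(w(h))=M(h),\qquad w(h)\in\Gamma_r.$$
In particular, the denominator in (5) is positive.

Fix $S$ with $1\le|S|\le k$, let $m=|S|+\ell$, and put $V(h)=e_\ell(w_{-S}(h))$. This is positive because $w(h)\in\Gamma_m$. It does not change on moves by members of $S$. On a move by $j\notin S$, it is affine in $w_j$, whose increment has mean zero under $\pi$. Thus $V$ is $S$-fair, and
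$$V(\varnothing)=\binom{n-|S|}{\ell}\binom nr^{-\ell/r}\varepsilon^{\ell/r}.$$

Suppose $z\in Z$ and $L(z)\cap S=\emptyset$. Apply Lemma 5(c) in degree $m$, then Lemma 5(b) and $M(z)\ge1$, to get
$$V(z)\ge e_m(w(z))^{\ell/m}\ge\binom nm^{\ell/m}\binom nr^{-\ell/r}.$$
Now (2) gives the first inequality in (1).

The number $\ell!\binom{n-|S|}{\ell}$ is the product of the $\ell$ smallest factors of $n(n-1)\cdots(n-m+1)$. It is therefore at most $\big(m!\binom nm\big)^{\ell/m}$. Since $(m!)^{1/m}\le(r!)^{1/r}$, the second inequality in (1) follows.

### The lower bound

We extend the example in [1, §3.1]. In the first period, each of players $1,\dots,r$ is to play $1$ with probability $p$, and $0$ otherwise. All other prescribed moves are deterministic. Let $B$ consist of the single play in which these $r$ players choose $1$ and all other moves are as prescribed. Then $P(B)=p^r$.

The list assigned to this play omits at least $k$ of the first $r$ players. If exactly $k$ omitted players choose $1$ with certainty, the play occurs with probability $p^\ell$. Let $p\uparrow\varepsilon^{1/r}$. This completes the proof of Theorem 2. ∎

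Taking $k=1$ and $\ell=2$, and noting that $6^{2/3}/2=c_0$, we obtain pairs $L(z)$, $z\in Z$, such that
$$\overline P_i\big(B\cap\{i\notin L\}\big)\le c_0\,\varepsilon^{2/3}\qquad(i\in I).\tag{6}$$
For $n=2$, this holds trivially with $L(z)=I$.

## 4. Choosing between two suspects

A *staircase* is a finite, possibly empty, union of boxes $[0,a)\times[0,b)$. Write $|N|$ for the area of a staircase $N$. Let $\operatorname{ht}_N(\alpha)$ be the length of its vertical section at $\alpha$, and $\operatorname{wd}_N(\beta)$ the length of its horizontal section at $\beta$. For $\alpha,\beta\ge0$,
$$(\alpha,\beta)\notin N\iff\beta\ge\operatorname{ht}_N(\alpha)\iff\alpha\ge\operatorname{wd}_N(\beta).$$
The height functions of staircases are exactly the nonnegative, nonincreasing, right-continuous step functions on $[0,\infty)$ with finitely many steps and bounded support. The same holds for width functions. In particular, both classes are closed under convex combinations.

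**Lemma 6 (area law).** Let $Y$ be a finite prefix-free set of histories, and let $i\ne j$. There is a staircase $N$ with $|N|=P(Y)$ such that, for every $(\alpha,\beta)\in[0,\infty)^2\setminus N$, some map $f:Y\to\{i,j\}$ satisfies
$$\overline P_i\big(f^{-1}(j)\big)\le\alpha,\qquad \overline P_j\big(f^{-1}(i)\big)\le\beta.$$

*Proof.* We prove the statement for the game starting at any history, by induction on the maximum length of a member of $Y$.

If $Y$ is empty, take $N=\emptyset$. If $Y$ consists of the starting history, take $N=[0,1)^2$. In this case blame $j$ if $\alpha\ge1$. Otherwise $\beta\ge1$, and we blame $i$.

In the remaining case, let $N_a$ be the staircase for the subgame following the first move $a$, and let $\pi(a)$ be the prescribed probability of that move.

Suppose that $i$ moves first. Define $N$ by $\operatorname{ht}_N=\sum_a\pi(a)\operatorname{ht}_{N_a}$. Given $(\alpha,\beta)\notin N$, use in subgame $a$ the rule for the point $(\alpha,\operatorname{ht}_{N_a}(\alpha))\notin N_a$. If $i$ deviates, the error is at most $\alpha$ whatever her first move. If $j$ deviates, the first move has law $\pi$, so the error is at most $\operatorname{ht}_N(\alpha)\le\beta$.

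Suppose that another player moves first. Define $N$ by $\operatorname{wd}_N=\sum_a\pi(a)\operatorname{wd}_{N_a}$, and use the point $(\operatorname{wd}_{N_a}(\beta),\beta)$ in subgame $a$. If $j$ deviates, the error is at most $\beta$ in every subgame. If $i$ deviates, the first move has law $\pi$, so the error is at most $\operatorname{wd}_N(\beta)\le\alpha$.

In both cases $|N|=\sum_a\pi(a)|N_a|=P(Y)$. ∎

## 5. Dividing the error budgets

The following proposition is the source of the sharp constant.

**Proposition 7.** Let $N_{ij}$, $1\le i<j\le n$, be staircases, and let $\delta_1,\dots,\delta_n>0$ satisfy
$$\sum_{i<j}\frac{|N_{ij}|}{\delta_i\delta_j}\le1.$$
Then there are numbers $\alpha_{ij}\ge0$, $i\ne j$, such that
$$(\alpha_{ij},\alpha_{ji})\notin N_{ij}\quad(i<j),\qquad \sum_{j\ne i}\alpha_{ij}\le\delta_i\quad(1\le i\le n).$$

We prove it by removing one player at a time, using a coupling of uniform random variables. The coupling relies on the following result.

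**Theorem (Wang and Wang [11]; see also [12, §2.2(e)]).** Let $\nu_1,\dots,\nu_m$ be probability distributions with nonincreasing densities on their bounded supports $[l_i,u_i]$, and with means $\mu_i$. Suppose that
$$u_k+\sum_{i\ne k}l_i\le\sum_i\mu_i\qquad\text{for every }k.\tag{7}$$
Then there are random variables $X_i\sim\nu_i$ with $\sum_iX_i=\sum_i\mu_i$ almost surely.

The published condition also includes $\max_k(u_k-l_k)\le\sum_i(u_i-\mu_i)$. This follows from (7), because $u_i-\mu_i\ge\mu_i-l_i$ for a nonincreasing density.

**Lemma 8.** Let $\gamma_{ij}=\gamma_{ji}\ge0$, for distinct $i,j\in\{1,\dots,m\}$, satisfy $\sum_{i<j}\gamma_{ij}=t\in(0,1)$. There are random variables $U_1,\dots,U_m$, each uniform on $[t,1]$, such that almost surely
$$\Phi(U):=\sum_{i<j}\frac{\gamma_{ij}}{U_iU_j}\le1.$$

The construction pairs one tail of each variable with the opposite tails of the others, and applies the Wang–Wang theorem to what remains. This pattern is known for sums in risk aggregation; see for example [2]. Here we adapt it to the nonseparable function $\Phi$.

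*Proof.* **Step 1: choosing the central intervals.** For $x\in[0,\infty)^m$ with $\sum_ix_i\le1-t$, put
$$a_i=t+x_i,\qquad b_i=1-\sum_{j\ne i}x_j,\qquad g_i=\sqrt{a_ib_i},\qquad G(x)=\Phi(g).$$
All the intervals $[a_i,b_i]\subseteq[t,1]$ have the same length $\lambda=1-t-\sum_ix_i$.

Choose $x$ to minimize $G$ on this simplex. Since $G(0)=1$, we have $G(x)\le1$. Let $p^k$ be the vector with $k$th coordinate $a_k$ and with $i$th coordinate $b_i$ for $i\ne k$. We claim that:

(i) $\Phi(p^k)\le1$ for every $k$;

(ii) if $\lambda>0$, there is a random vector $U^0$ with $U^0_i$ uniform on $[a_i,b_i]$ and $\Phi(U^0)\le1$ almost surely.

**Step 2: proof of the claims.** If $\lambda=0$, then $p^k=g$ and (i) holds. Suppose $\lambda>0$, and define
$$\rho_i=\sum_{j\ne i}\frac{\gamma_{ij}}{g_ig_j},\qquad \Psi(v)=\sum_i\frac{\rho_i\,g_i^2}{2v_i^2}.$$
Then $\sum_i\rho_i/2=G(x)$. The inequality $2(g_i/v_i)(g_j/v_j)\le g_i^2/v_i^2+g_j^2/v_j^2$ shows that $\Phi\le\Psi$ on $(0,\infty)^m$.

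Since $\lambda>0$, each $x_k$ can be increased within the simplex. Minimality gives
$$0\le\frac{\partial G}{\partial x_k}(x)=\frac12\Big(-\frac{\rho_k}{a_k}+\sum_{i\ne k}\frac{\rho_i}{b_i}\Big).$$
Using $g_k^2/a_k^2=1+\lambda/a_k$ and $g_i^2/b_i^2=1-\lambda/b_i$, we obtain
$$\Psi(p^k)=G(x)-\lambda\,\frac{\partial G}{\partial x_k}(x)\le G(x).\tag{8}$$
This proves (i).

For each $i$ with $\rho_i>0$, let $\nu_i$ be the law of $\rho_ig_i^2/(2\xi_i^2)$, where $\xi_i$ is uniform on $[a_i,b_i]$. Its density is proportional to $y^{-3/2}$ on its support. Its mean is $\rho_i/2$, because $\mathbb E\,\xi_i^{-2}=1/(a_ib_i)$. For these distributions, the left side of (7) is $\Psi(p^k)$ and the right side is $G(x)$. So (7) holds by (8).

Apply the Wang–Wang theorem and invert the monotone changes of variable. Couple the coordinates with $\rho_i=0$ arbitrarily. This gives a vector $U^0$ with the required marginals and
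$$\Phi(U^0)\le\Psi(U^0)=G(x)\le1$$
almost surely, proving (ii).

**Step 3: adding the tails.** Let $o^k$ have $k$th coordinate $t$ and all other coordinates $1$. Any product of two distinct coordinates of $o^k$ is at least $t$, so $\Phi(o^k)\le1$. The function $\Phi$ is convex on $(0,\infty)^m$, since each $1/(v_iv_j)$ is log-convex. By (i), $\Phi\le1$ on the segment from $o^k$ to $p^k$.

Define $U$ as follows. With probability $x_k/(1-t)$, choose a uniform point of the $k$th segment. With the remaining probability $\lambda/(1-t)$, take $U=U^0$. Then $\Phi(U)\le1$ almost surely.

Finally, fix $i$. The law of $U_i$ is a mixture of the uniform laws on $[t,a_i]$, $[a_i,b_i]$ and $[b_i,1]$, with weights proportional to $x_i$, $\lambda$ and $\sum_{k\ne i}x_k$. These numbers are the lengths of the three intervals. Hence $U_i$ is uniform on $[t,1]$. ∎

*Proof of Proposition 7.* We use induction on $n$; the case $n=1$ is vacuous. Rescaling the axes of each $N_{ij}$ by $1/\delta_i$ and $1/\delta_j$, we may assume that every $\delta_i=1$. Put
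$$t=\sum_{i<j<n}|N_{ij}|,\qquad\text{so that}\qquad\sum_{j<n}|N_{jn}|\le1-t.$$

A staircase of area zero is empty. If $t=1$, set $\alpha_{jn}=\alpha_{nj}=0$ for all $j<n$ and apply the induction hypothesis. If $t=0$, set $\alpha_{jn}=1$ and $\alpha_{nj}=\operatorname{ht}_{N_{jn}}(1)\le|N_{jn}|$, and set all other entries to zero.

Otherwise, apply Lemma 8 with $m=n-1$ and $\gamma_{ij}=|N_{ij}|$. For $j<n$, set
$$\alpha_{jn}=1-U_j,\qquad \alpha_{nj}=\operatorname{ht}_{N_{jn}}(1-U_j).$$
Then $(\alpha_{jn},\alpha_{nj})\notin N_{jn}$. Since $1-U_j$ is uniform on $[0,1-t]$,
$$\mathbb E\sum_{j<n}\alpha_{nj}\le\frac1{1-t}\sum_{j<n}|N_{jn}|\le1.$$
We can therefore fix an outcome for which
$$\sum_{j<n}\alpha_{nj}\le1\qquad\text{and}\qquad\sum_{i<j<n}\frac{|N_{ij}|}{U_iU_j}\le1.$$
Player $n$ is within her budget, and each player $j<n$ has budget $U_j\ge t>0$ left. The induction hypothesis, applied with these budgets, supplies the remaining entries. ∎

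## 6. Proof of Theorem 1

The bound $\sqrt{2(1-1/n)\varepsilon}$ and the lower bound $\Delta_n(\varepsilon)\ge\sqrt\varepsilon$ are the case $k=\ell=1$ of Theorem 2. It remains to prove the bound $\sqrt\varepsilon+c_0\varepsilon^{2/3}$.

Take the pairs $L(z)$ from (6). Let $Y\subseteq Z$ be finite, and put $Y_{ij}=\{z\in Y:L(z)=\{i,j\}\}$ for $i<j$. Lemma 6 gives staircases $N_{ij}$ with
$$\sum_{i<j}|N_{ij}|=\sum_{i<j}P(Y_{ij})=P(Y)\le\varepsilon.$$
Apply Proposition 7 with every $\delta_i=\sqrt\varepsilon$. On $Y_{ij}$, use the rule of Lemma 6 for the point $(\alpha_{ij},\alpha_{ji})$. This defines $f_Y:Y\to I$ such that, for every $i$,
$$\overline P_i\{z\in Y:\ i\in L(z),\ f_Y(z)\ne i\}\le\sum_{j\ne i}\alpha_{ij}\le\sqrt\varepsilon.\tag{9}$$

Exhaust $Z$ by an increasing sequence of finite sets. By a diagonal argument, a subsequence of the corresponding maps converges pointwise to a map $f:Z\to I$.

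Fix a deviation $Q$ by player $i$. On any finite subset of $Z$, the map $f$ agrees with some $f_Y$. By (9), every finite subset of $\{z\in Z:i\in L(z),\ f(z)\ne i\}$ has $Q$-probability at most $\sqrt\varepsilon$. The same then holds for the whole set. Adding (6) gives
$$Q\big(B\cap\{f\ne i\}\big)\le\sqrt\varepsilon+c_0\,\varepsilon^{2/3}.\qquad∎$$

## 7. Randomized rules: proof of Theorem 3

Run the rule of degree $2$. Put $W=\sum_jw_j$ and $d_i=W-w_i$. As shown in Section 3, $W>0$, and $d_i$ is positive and $\{i\}$-fair, with
$$d_i(\varnothing)=\sqrt{2(n-1)\varepsilon/n}.$$

Let $A\subseteq I$ have size $m\ge1$. Since $W^2=\|w\|_2^2+2e_2(w)$, the Cauchy–Schwarz inequality gives
$$\sqrt m\,\|w\|_2+\sqrt{m^2-m}\,\sqrt{2e_2(w)}\le mW.$$
At any $z\in Z$ we have $e_2(w)=M\ge1$, and hence
$$\sum_{i\in A}d_i\ge mW-\sqrt m\,\|w\|_2\ge\sqrt{2m(m-1)}.\tag{10}$$

**First upper bound.** Take the pair $L(z)=\{i,j\}$ from (6). Blame $i$ with probability $d_j/(d_i+d_j)$, and otherwise blame $j$. By (10), $d_i+d_j\ge2$. So a listed player $i$ escapes blame with probability at most $d_i(z)/2$. By (2) and (6), the error under a deviation by $i$ is at most
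$$\frac{d_i(\varnothing)}2+c_0\varepsilon^{2/3}=\sqrt{\frac{n-1}{2n}\,\varepsilon}+c_0\varepsilon^{2/3}.$$

**Second upper bound.** Put $\kappa=\sqrt{(n-1)/(2n)}$. By (10), $\kappa\sum_{i\in A}d_i\ge|A|-1$ for every $A\subseteq I$. Hence $\sum_i(1-\kappa d_i)_+\le1$ on $Z$. Blame each $i$ with probability $(1-\kappa d_i)_+$, and give any remaining probability to player $1$. Player $i$ escapes blame with probability at most $\kappa d_i(z)$. By (2), the error is at most $\kappa d_i(\varnothing)=\frac{n-1}n\sqrt\varepsilon$.

**Lower bound.** In the first period, each player is to play $1$ with probability $p$ and $0$ otherwise, where $\binom n2p^2<\varepsilon$. Later moves are deterministic. A play is bad if at least two players choose $1$ in the first period, so $P(B)<\varepsilon$.

Consider the $n$ deviations in which one player chooses $1$ with certainty. The play in which exactly $i$ and $j$ choose $1$ has probability $p(1-p)^{n-2}$ under either player's deviation. On this play, the probabilities that $i$ and $j$ escape blame sum to at least $1$. So the $n$ errors sum to at least $\binom n2p(1-p)^{n-2}$, and one of them is at least
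$$\frac{n-1}2\,p\,\big(1-(n-2)p\big)\ge\frac{n-1}2\,p-\varepsilon.$$
Letting $p\uparrow\big(\varepsilon/\binom n2\big)^{1/2}$ finishes the proof. ∎

## 8. Consequences

### Zero error against every coalition

**Corollary 9.** If $P(B)=0$, there is a blame function $f$ such that $\overline P_S(B\cap\{f\notin S\})=0$ for every nonempty $S\subseteq I$.

*Proof.* We use the Borel–Cantelli argument of [1]. Let $f_q$ be the rule of Theorem 2 for $k=n-1$, $\ell=1$ and $\varepsilon=2^{-q}$. Let $f$ name the least player who is named by infinitely many $f_q$. Under any deviation by a nonempty $S\ne I$, the error probabilities of the $f_q$ are summable. So on almost every bad play, only finitely many $f_q$ name a player outside $S$. The case $S=I$ is trivial. ∎

### Random walks

Two players alternately generate the steps of a simple random walk on a locally finite graph, starting at a vertex $o$. The target is to return to $o$ within $T$ steps. Let $\varepsilon_T$ be the probability that the honest walk fails, and suppose $\varepsilon_T>0$. It is classical that $\varepsilon_T=\Theta(T^{-1/2})$ on $\mathbb Z$ and $\varepsilon_T=\Theta(1/\log T)$ on $\mathbb Z^2$ [4].

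Alon et al. [1, §5] deduce that blame functions with errors $O(T^{-1/4})$ and $O((\log T)^{-1/2})$ exist. Their explicit rule on $\mathbb Z$ has error larger than $1/\log T$. They ask for a better explicit rule on $\mathbb Z$, and for an explicit rule attaining the bound on $\mathbb Z^2$. Section 3 provides both.

Define $u_s(o)=0$ for all $s\ge0$. For $x\ne o$, put $u_0(x)=1$, and for $s\ge1$ let $u_s(x)$ be the average of $u_{s-1}$ over the neighbors of $x$. If $X_t$ is the position at time $t$, set
$$M_0=2\varepsilon_T,\qquad M_t=\varepsilon_T+\mathbf 1\{X_1,\dots,X_t\ne o\}\,u_{T-t}(X_t)\quad(1\le t\le T),$$
and keep $M$ constant afterwards. Together with the failing paths of length $T$, this is a certificate of size $2\varepsilon_T$. For $n=r=2$, the update (5) multiplies the mover's weight by $M_t/M_{t-1}$. We obtain:

**Corollary 10.** Blame the player for whom the product of $M_t/M_{t-1}$ over her own steps is larger, breaking ties by index. This rule has error at most $\sqrt{2\varepsilon_T}$. That is $O(T^{-1/4})$ on $\mathbb Z$ and $O((\log T)^{-1/2})$ on $\mathbb Z^2$. On $\mathbb Z^d$, for fixed $d$, the recursion for $u$ computes the rule in $O(T^{d+1})$ arithmetic operations.

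The infinite-horizon questions in [1, §5] follow. On a recurrent graph, choose horizons $T_q$ with $\sum_q\sqrt{\varepsilon_{T_q}}<\infty$; on $\mathbb Z^2$, one can take $T_q=2^{q^3}$. If the walk never returns, blame the least player named at infinitely many of these horizons. By Borel–Cantelli, the error is zero. If the target is to return infinitely often, apply this rule to the walk after its last visit to $o$. The error is again zero, because there are only countably many histories at which that visit can occur.

### What remains open

Theorem 1 determines $\Delta_n(\varepsilon)$ exactly for $n=2$, and up to an additive $c_0\varepsilon^{2/3}$ for all $n$. I do not know whether $\Delta_n(\varepsilon)=\sqrt\varepsilon$ holds exactly for $n\ge3$.
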